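\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{Genus bounds for iterated and twisted Cartier operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}
Let $X$ be a smooth projective curve of genus $g$ in characteristic $p$, and let $q=p^r$. We prove that if the $r$-th iterate of the Cartier operator has rank $m$ on the regular differentials of $X$, then $g\le qm+q(q-1)/2$. This extends Re's bound for a nilpotent Cartier operator to every rank, and for $r=1$ it is the inequality conjectured by van der Geer. We also prove a bound with coefficients: if Frobenius has rank $m$ on $\HH^1(X,L)$ for some line bundle $L$ of degree zero, then $g-1\le (p+1)m+p(p+1)/2$. A similar bound holds for the eigenspaces of abelian covers of degree prime to $p$. In particular, a superspecial Prym variety has dimension at most $(p-1)(p+2)/2$, which is the correct order of magnitude.

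\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Curves are smooth, projective and connected over $k$.

\subsection{The rank of the Cartier operator}
Let $X$ be a curve of genus $g$, and let $\cC$ be the Cartier operator on $\HH^0(X,\Omega_X)$. Write $m_r$ for the rank of $\cC^r$. The $a$-number of the Jacobian is $g-m_1$, and its $p$-rank is the eventual value of $m_r$. The whole sequence $(m_r)$ is determined by the Ekedahl--Oort type.

For principally polarized abelian varieties all Ekedahl--Oort types occur \cite{Oort}. This is not so for Jacobians. Ekedahl \cite{Ekedahl} proved that $m_1=0$ forces $g\le p(p-1)/2$, and Baker \cite{Baker} later gave another proof. Re \cite{Re} extended Ekedahl's theorem in two directions. He showed that
\begin{align}
g&\le pm_1+(m_1+1)\frac{p(p-1)}{2}, \label{Re1}\\
g&\le \frac{p^r(p^r-1)}{2}\qquad\text{if } m_r=0, \label{Re2}
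\end{align}
with a better bound than \eqref{Re1} for hyperelliptic curves. Zhou \cite{Zhou} improved \eqref{Re1} to $g\le p+p(p-1)/2$ for $m_1=1$, and obtained partial results for $m_1=2$. In \cite[\S14]{vdG}, van der Geer conjectured that $g\le pm_1+p(p-1)/2$ always holds.

\subsection{Motivations}
These results leave two problems open.

The first concerns the iterates. The bound \eqref{Re2} says nothing about a curve of positive $p$-rank. A bound involving only $m_1$ cannot make up for this, since $m_1$ may be as large as $g/2$ while $m_2=1$ (see Example \ref{ExampleEO}). One would like to bound $g$ in terms of $m_r$ for every $r$, without losing the sharpness of \eqref{Re2}.

The second concerns coefficients. If $Y\to X$ is an abelian cover of degree prime to $p$, then the differentials of $Y$ split into eigenspaces. A lower bound for the total rank of $\cC$ does not prevent $\cC$ from vanishing on one of them. For instance, it does not exclude superspecial Prym varieties of large dimension. For cyclic covers of the projective line, rank bounds were obtained by Elkin \cite{Elkin}. Here we allow an arbitrary base curve, and also line bundles that are not torsion.

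\subsection{Main results}
\begin{enumerate}[(1)]
\item For every curve and every $q=p^r$ with $r\ge1$, we prove (Theorem \ref{TheoremIterates})
\[
g\le q\,m_r+\frac{q(q-1)}{2}.
\]
\item Let $L$ be a line bundle of degree zero on $X$, and let $m$ be the rank of the Frobenius map $\HH^1(X,L)\to\HH^1(X,L^{p})$. We prove (Theorem \ref{TheoremLineBundles})
\[
g-1\le (p+1)m+\frac{p(p+1)}{2}.
\]
\item We prove a corresponding bound for the eigenspaces of any abelian cover of degree prime to $p$, ramified or not (Theorem \ref{TheoremCovers}). For $p$ odd, it follows that the Prym variety $P$ of any double cover satisfies (Corollary \ref{CorollaryPrym})
\[
\dim P\le (p+1)\big(\dim P-a(P)\big)+\frac{(p-1)(p+2)}{2}.
\]
\end{enumerate}

\begin{remark}
\begin{enumerate}[(1)]
\item The constant term in (1) is optimal for all $p$ and $r$. The coefficient $q$ is optimal for $p=2$ and all $r$ (Example \ref{ExampleSharp}). We do not determine the optimal coefficient for odd $p$.
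\item The largest dimension of a superspecial Prym variety lies between $(p^2-1)/4$ and $(p-1)(p+2)/2$ (Example \ref{ExamplePrym}). We do not determine it exactly.
\item We prove (2) and (3) only for the first power of $\cC$. Their proofs use the self-duality of the bundle of locally exact differentials, which is not available for the iterates.
\end{enumerate}
\end{remark}

\subsection{Strategy}
Our starting point is Re's method, also used by Zhou. For a general effective divisor $D$ of degree $s$, consider the space $V(D)$ of regular differentials that vanish on $qD$. Adding a general point to $D$ lowers its dimension by an integer $\rho_s\le q$. The sequence $(\rho_s)$ is non-increasing, and $\rho_s<q$ once $s\ge m_r$. To prove (1), we show that from then on it decreases \emph{strictly} until it reaches zero.

The number $\rho_s$ is the rank of the subbundle of $F^r_*\Omega_X$ generated by $V(D)$. If $\rho_s=\rho_{s+1}>0$, this subbundle $E$ is independent of $D$. We then look at the Petri pairing of Brill--Noether theory for $F^r_*\Omega_X(-D)$. It takes values in the image of $\cC^r$, and its values vanish on $D$. Since the image of $\cC^r$ is small, the pairing is zero, and from this we deduce $\HH^1(X,E)=0$. This contradicts Raynaud's theorem on the theta divisor of the bundle of locally exact differentials.

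For (2) and (3), a small rank produces many rational sections whose polar parts are $p$-th powers. In the untwisted case such functions already appear in \cite{Re}. If the genus is large, we find a single twisted differential whose products with enough of these sections are all regular and exact. This makes the exact differentials with coefficients in $L$ span a bundle of strictly larger rank than those with coefficients in $L^{-1}$. Exchanging $L$ and $L^{-1}$ gives a contradiction.

\section{Notations and conventions}
\subsection{General conventions}
\begin{enumerate}[(1)]
\item We write $\cO=\cO_X$ and $\Omega=\Omega_X$, and we usually omit $X$ from cohomology groups. The fibre of a vector bundle $E$ at a point $P$ is $E|_P$.
\item A \textbf{subbundle} is a subsheaf with locally free quotient. If $U$ is a set of rational sections of a vector bundle, then $\langle U\rangle$ is the subbundle whose generic fibre is spanned by $U$.
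\item The absolute Frobenius of $X$ is $F$. If $M$ is a line bundle and $q=p^r$, then $F^r_*M$ is a vector bundle of rank $q$, on which a local function $t$ acts as multiplication by $t^q$. Thus $(F^r_*M)(D)=F^r_*(M(qD))$.
\item We identify the cohomology of $F^r_*M$ with that of $M$. This twists the action of $k$ by an automorphism, which affects neither subspaces nor dimensions.
\end{enumerate}

\subsection{Polar parts}
Let $\cA$ be a vector bundle, $A\subset\cA$ a subbundle, and $D$ a reduced effective divisor. The sheaf $\cA+A(D)\subset\cA(D)$ consists of the sections with at most simple poles on $D$ and with polar parts in $A$. It fits into exact sequences
\begin{align}
&0\to\cA\to\cA+A(D)\to A(D)|_D\to0, \label{Seq1}\\
&0\to A(D)\to\cA+A(D)\to\cA/A\to0. \label{Seq2}
\end{align}

\begin{lemma}\label{LemmaPolar}
The image of $\HH^0(\cA+A(D))$ in $A(D)|_D$ is the annihilator, under the residue pairing, of the image of $\HH^0(\cA^\vee\otimes\Omega)$ in $(A^\vee\otimes\Omega)|_D$.
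\end{lemma}
\begin{proof}
The first image is the kernel of the connecting map $A(D)|_D\to\HH^1(\cA)$ of \eqref{Seq1}. By Serre duality, this map is the transpose of $\HH^0(\cA^\vee\otimes\Omega)\to(A^\vee\otimes\Omega)|_D$.
\end{proof}

\section{Locally exact differentials}
\subsection{The Cartier pairing}
The iterated Cartier operator is an $\cO$-linear surjection $\cC^r:F^r_*\Omega\to\Omega$. Its kernel $B_r$ is a subbundle of rank $q-1$. We write $B=B_1$ for the bundle of locally exact differentials.

\begin{lemma}\label{LemmaPairing}
For every line bundle $M$, the pairing
\[
F^r_*M\times F^r_*(\Omega\otimes M^{-1})\longrightarrow\Omega,\qquad (f,\omega)\longmapsto\cC^r(f\omega)
\]
is $\cO$-bilinear and perfect.
\end{lemma}
\begin{proof}
Trivialize $M$ near a point with local parameter $t$. The two bundles have local bases $t^i$ and $t^j\,dt$ with $0\le i,j<q$. In this range $\cC^r(t^{i+j}dt)$ equals $dt$ if $i+j=q-1$, and is zero otherwise.
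\end{proof}

For $r=1$ and $M=\cO$, the annihilator of $\cO\subset F_*\cO$ is $B$. The differential also identifies $F_*\cO/\cO$ with $B$. This gives the well-known properties \cite[\S4.1]{Raynaud}
\begin{equation}\label{SelfDual}
B\cong B^\vee\otimes\Omega,\qquad \chi(B)=0.
\end{equation}

\subsection{Raynaud's theorem}
\begin{theorem}[{\cite[Th\'eor\`eme 4.1.1]{Raynaud}}]\label{TheoremRaynaud}
If $g\ge2$, then $\HH^0(B\otimes M)=0$ for all $M$ in a dense open subset of $\Pic^0(X)$.
\end{theorem}

\begin{corollary}\label{CorollaryChi}
If $g\ge 2$, then every subbundle $E\subset B_r$ satisfies $\chi(E)\le0$.
\end{corollary}
\begin{proof}
The kernels of the successive Cartier operators filter $B_r$, with graded pieces $F^j_*B$ for $0\le j<r$. We have $\HH^0(F^j_*B\otimes M)=\HH^0(B\otimes M^{p^j})$, and multiplication by $p^j$ is surjective on $\Pic^0(X)$. Hence $\HH^0(B_r\otimes M)=0$ for general $M$. For such $M$ we get $\chi(E)=\chi(E\otimes M)\le0$.
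\end{proof}

\section{Iterates of the Cartier operator}
In this section $g\ge2$ and $q=p^r$. We put
\[
\cA=F^r_*\cO,\qquad \cG=F^r_*\Omega,\qquad V=\HH^0(\cG),\qquad W=\cC^r(V),\qquad m=\dim W.
\]
By Lemma \ref{LemmaPairing} we have $\cG=\cA^\vee\otimes\Omega$. For an effective divisor $D$, write
\[
V(D)=\HH^0(\cG(-D))=\HH^0(\Omega(-qD)),\qquad W(D)=W\cap\HH^0(\Omega(-D)).
\]
Then $\cC^r(V(D))\subset W(D)$.

\subsection{Generic divisors}
Neither $g$ nor $m$ changes under an extension of the algebraically closed ground field. We may therefore assume that $X$ comes from an algebraically closed subfield $k_0$, and that $k$ is an algebraic closure of $k_0(P_1,P_2,\dots)$, where the $P_i$ are independent generic points of $X$ over $k_0$.

We call a sum of finitely many distinct points $P_i$ a \textbf{generic divisor}. Every permutation of the $P_i$ is induced by an automorphism of $k$ over $k_0$. So for a generic divisor $D$, the dimensions of $V(D)$ and $W(D)$ depend only on $s=\deg D$. Put
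\[
v_s=\dim V(D),\qquad \rho_s=v_s-v_{s+1}.
\]

\begin{lemma}\label{LemmaGeneric}
Let $D$ be a generic divisor of degree $s$.
\begin{enumerate}[(1)]
\item The subbundle $\langle V(D)\rangle\subset\cG$ has rank $\rho_s$. For every $P_i\notin D$, the image of $V(D)$ in $\cG|_{P_i}$ is $\langle V(D)\rangle|_{P_i}$.
\item We have $q\ge\rho_0\ge\rho_1\ge\cdots$ and $g=\sum_{j\ge0}\rho_j$.
\item If $s\ge m$, then $W(D)=0$ and $\langle V(D)\rangle\subset B_r$. In particular $\rho_s\le q-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $P\notin D$, the evaluation map $V(D)\to\langle V(D)\rangle|_P$ has kernel $V(D+P)$. It is surjective for all but finitely many $P$, hence for some $P_i\notin D$. Its rank at every $P_i\notin D$ is $\rho_s$. This proves (1).

Assertion (2) follows from (1), because $V(D+P_i)\subset V(D)$ and $\rho_s>0$ whenever $v_s>0$.

By the argument for (1), adding a point $P_i$ to $D$ lowers $\dim W(D)$ by one unless $W(D)=0$. So $W(D)=0$ for $s\ge m$, and then $\cC^r$ kills $V(D)$.
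\end{proof}

\subsection{Strict decrease of the ranks}
\begin{proposition}\label{PropositionStrict}
If $s\ge m$ and $\rho_s>0$, then $\rho_{s+1}<\rho_s$.
\end{proposition}
\begin{proof}
Suppose that $\rho_{s+1}=\rho_s>0$. We reach a contradiction in four steps.

\medskip\noindent\textbf{Step 1: A fixed subbundle.}
Let $D\le D'$ be generic divisors of degrees $s$ and $s+1$. Then $\langle V(D')\rangle\subset\langle V(D)\rangle$ are subbundles of the same rank, so they are equal. Any two generic divisors of degree $s$ can be joined by exchanging one point at a time. Hence there is a single subbundle $E\subset\cG$ such that
\[
E=\langle V(D)\rangle\qquad\text{for all generic divisors $D$ of degree $s$ or $s+1$.}
\]
By Lemma \ref{LemmaGeneric} we have $E\subset B_r$ and $\HH^0(E)\ne0$. Let $A\subset\cA$ be the annihilator of $E$, so that $\cA/A\cong E^\vee\otimes\Omega$.

\medskip\noindent\textbf{Step 2: Polar parts.}
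Let $D$ be generic of degree $s$, and let $P=P_i\notin D$. The image of $V(D)$ in $\cG|_P$ is $E|_P$. We apply Lemma \ref{LemmaPolar} to the bundle $\cA(D)$, to the whole bundle as subbundle, and to the divisor $P$. It gives
\begin{equation}\label{PolarImage}
\operatorname{Im}\big(\HH^0(\cA(D+P))\to\cA(P)|_P\big)=A(P)|_P .
\end{equation}
If $D'$ is generic of degree $s+1$, then \eqref{PolarImage} applies to each of its points. Therefore
\begin{equation}\label{PolarAll}
\HH^0(\cA(D'))=\HH^0(\cA+A(D')).
\end{equation}

\medskip\noindent\textbf{Step 3: Vanishing of the Petri pairing.}
Let $D'$ be generic of degree $s+1$. Take $f\in\HH^0(\cA(D'))$ and $\omega\in V(D')$. The product $f\omega$ is a regular differential, so $\cC^r(f\omega)\in W$.

On the other hand, $\omega$ is a section of $E(-D')$, and $f$ is a section of $\cA+A(D')$ by \eqref{PolarAll}. The Cartier pairing sends $\cA\times E(-D')$ into $\Omega(-D')$, and it is zero on $A(D')\times E(-D')$. Hence
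\[
\cC^r(f\omega)\in W(D')=0.
\]
As $V(D')$ spans the generic fibre of $E$, we conclude that
\begin{equation}\label{InA}
\text{every $f\in\HH^0(\cA(D'))$ lies in the generic fibre of $A$.}
\end{equation}

\medskip\noindent\textbf{Step 4: The bundle $E$ is non-special.}
Choose $n>s$ so large that $\Sigma=P_1+\dots+P_n$ satisfies $\HH^1(A(\Sigma))=0$. By \eqref{Seq2}, the map
\begin{equation}\label{Surjection}
\HH^0(\cA+A(\Sigma))\longrightarrow\HH^0(\cA/A)
\end{equation}
is surjective.

Let $f$ belong to its source, and put $D=P_1+\dots+P_s$. For $s<i\le n$, equation \eqref{PolarImage} provides $f_i\in\HH^0(\cA(D+P_i))$ with the same polar part at $P_i$ as $f$. Then
\[
f-\sum_{s<i\le n}f_i\in\HH^0(\cA(D))\subset\HH^0(\cA(D+P_{s+1})).
\]
By \eqref{InA}, this difference and all the $f_i$ lie in the generic fibre of $A$. So does $f$. Since $\cA/A$ is torsion-free, the map \eqref{Surjection} is zero.

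Thus $\HH^0(E^\vee\otimes\Omega)=0$, that is, $\HH^1(E)=0$. It follows that $\chi(E)=h^0(E)>0$, contradicting Corollary \ref{CorollaryChi}.
\end{proof}

\subsection{The genus bound}
\begin{theorem}\label{TheoremIterates}
Let $X$ be a curve of genus $g$, and let $q=p^r$ with $r\ge1$. If $\cC^r$ has rank $m$ on $\HH^0(X,\Omega)$, then
\[
g\le qm+\frac{q(q-1)}{2}.
\]
\end{theorem}
\begin{proof}
The inequality is trivial for $g\le1$. For $g\ge2$, Lemma \ref{LemmaGeneric} gives $\rho_s\le q$ for $s<m$, and $\rho_m\le q-1$. By Proposition \ref{PropositionStrict} we have $\rho_{m+j}\le\max(q-1-j,0)$ for all $j\ge0$. Hence
\[
g=\sum_{s\ge0}\rho_s\le qm+(q-1)+(q-2)+\dots+1.\qedhere
\]
\end{proof}

\begin{example}\label{ExampleSharp}
Two standard families show how sharp the theorem is.
\begin{enumerate}[(1)]
\item The Hermitian curve $y^q+y=x^{q+1}$ has genus $q(q-1)/2$. Its regular differentials have the basis $x^iy^j\,dx$ with $i+j\le q-2$. Since $y=x^q\cdot x-y^q$, each of them is a combination of $dx,x\,dx,\dots,x^{q-2}dx$ with $q$-th powers as coefficients. So $m=0$ and equality holds.
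\item Let $p=2$. The curve $y^2+y=x^{2g+1}$ has the basis $x^i\,dx$ with $0\le i<g$, so $m=\lfloor g/q\rfloor$. Thus the coefficient of $m$ cannot be lowered. For $r=1$ and $g$ odd, equality holds.
\end{enumerate}
\end{example}

\section{Cartier operators with coefficients}
From now on only the first power of Frobenius appears, and the notation of the previous section is no longer in force.

\subsection{Construction of a multiplier}\label{SectionMultiplier}
Let $M$ be a line bundle on $X$, and put
\[
\cA=F_*M,\qquad \cG=F_*(\Omega\otimes M^{-1}),\qquad \cG'=F_*(\Omega\otimes M^{-2}).
\]
Multiplication is an $\cO$-bilinear map $\cA\times\cG'\to\cG$.

Suppose we are given a line subbundle $N\subset\cA$. By Lemma \ref{LemmaPairing}, the dual of this inclusion is a map
\[
c:\cG\longrightarrow\Omega\otimes N^{-1},\qquad c(\omega)(n)=\cC(n\omega).
\]
Let $Z$ and $W$ be the kernel and the image of $c$ on global sections. We attach three integers to the pair $(M,N)$:
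\[
m=\dim W,\qquad \rho=\rk\langle Z\rangle,\qquad \lambda=1+\rk\langle\HH^0(\cA/N)\rangle .
\]
Note that $\lambda\le p$.

\begin{proposition}\label{PropositionMultiplier}
If $\lambda>\rho$, then
\[
h^0(\Omega\otimes M^{-2})\le(p+1)m+\frac{p(p+1)}{2}.
\]
\end{proposition}
\begin{proof}
Choose a reduced divisor $D_0$ of degree $m$ such that $W\to(\Omega\otimes N^{-1})|_{D_0}$ is bijective. For a reduced divisor $D$, write $S(D)=\HH^0(\cA+N(D))$.

\medskip\noindent\textbf{Step 1: Sections with few poles.}
By Lemma \ref{LemmaPolar}, the space $S(D)/\HH^0(\cA)$ is dual to the cokernel of $W\to(\Omega\otimes N^{-1})|_D$. Hence $S(D_0)=\HH^0(\cA)$, and for every point $Q\notin D_0$ there is an element of $S(D_0+Q)$ with a pole at $Q$. Subtracting multiples of these elements removes the poles outside $D_0$. So for every reduced $D>D_0$,
\begin{equation}\label{SumOfS}
S(D)=\sum_{Q\in D-D_0}S(D_0+Q).
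\end{equation}

Take $D$ so large that $\HH^1(N(D))=0$ and $\HH^0(N(D))\ne0$. By \eqref{Seq2}, the map $S(D)\to\HH^0(\cA/N)$ is surjective, with kernel $\HH^0(N(D))$. Therefore $\langle S(D)\rangle$ has rank $\lambda$. By \eqref{SumOfS}, we can choose sections
\[
h_j\in S(D_0+Q_j),\qquad Q_j\notin D_0,\qquad 1\le j\le\lambda,
\]
which are linearly independent in the generic fibre of $\cA$. The points $Q_j$ need not be distinct.

\medskip\noindent\textbf{Step 2: Conditions along $D_0$.}
At each point $P\in D_0$ choose a local parameter $t$ and a local generator $n$ of $N$. Let $U_0\subset\HH^0(\cG')$ be the space of sections $\omega$ such that, at every $P\in D_0$,
\begin{enumerate}[(a)]
\item $\omega=t\cdot\omega'$ for a local section $\omega'$ of $\cG'$;
\item $c(n\omega')$ vanishes at $P$.
\end{enumerate}
Here the dot denotes the $\cO$-module structure of the direct image. Condition (a) amounts to $p$ linear conditions, and (b) to one more. So $U_0$ has codimension at most $(p+1)m$.

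For $1\le j\le\lambda$, let $U_j\subset U_{j-1}$ be the subspace of sections that vanish in $\cG'|_{Q_j}$. We claim that
\begin{equation}\label{ProductsExact}
h_j\omega\in Z\qquad\text{for all }\omega\in U_j .
\end{equation}
Near $P\in D_0$, write $h_j=b+(a/t)\cdot n$ with $b\in\cA_P$ and $a\in\cO_P$. Then
\[
h_j\omega=t\cdot(b\omega')+a\cdot(n\omega')
\]
is regular at $P$, and $c(h_j\omega)$ vanishes at $P$ by (b). The product is also regular at $Q_j$, by the definition of $U_j$. Thus $h_j\omega\in\HH^0(\cG)$, and $c(h_j\omega)$ is an element of $W$ that vanishes on $D_0$. It is therefore zero, which proves \eqref{ProductsExact}.

\medskip\noindent\textbf{Step 3: Conditions at the points $Q_j$.}
By Lemma \ref{LemmaPairing}, the pairing $(h,\omega)\mapsto c(h\omega)$ is perfect on the generic fibres of $\cA$ and $\cG'$. By \eqref{ProductsExact}, the space $U_{j-1}$ is orthogonal to $h_1,\dots,h_{j-1}$. It thus consists of sections of a subbundle of $\cG'$ of rank $p-j+1$. Consequently $U_j$ has codimension at most $p-j+1$ in $U_{j-1}$. Altogether, the codimension of $U_\lambda$ in $\HH^0(\cG')$ is at most
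\[
(p+1)m+\sum_{j=1}^{\lambda}(p-j+1)\le(p+1)m+\frac{p(p+1)}2 .
\]

\medskip\noindent\textbf{Step 4: Conclusion.}
Suppose that $U_\lambda$ contains some $\omega\ne0$. Then $h_1\omega,\dots,h_\lambda\omega$ belong to $Z$, and they are linearly independent in the generic fibre of $\cG$. This gives $\rho\ge\lambda$, contrary to the hypothesis. So $U_\lambda=0$, and Step 3 gives the bound.
\end{proof}

\subsection{Line bundles of degree zero}
\begin{theorem}\label{TheoremLineBundles}
Let $L$ be a line bundle of degree zero on a curve $X$ of genus $g$. If the Frobenius map $\HH^1(X,L)\to\HH^1(X,L^p)$ has rank $m$, then
\[
g-1\le(p+1)m+\frac{p(p+1)}2 .
\]
\end{theorem}
\begin{proof}
Apply Section \ref{SectionMultiplier} to $M=L^p$ and $N=L\subset F_*\cO\otimes L=F_*M$. On global sections, $c$ is the Serre dual of the Frobenius map, so it has rank $m$. Moreover,
\[
\cA/N\cong B\otimes L,\qquad Z=\HH^0(B\otimes L^{-1}),\qquad m=h^0(\Omega\otimes L^{-p})-h^0(B\otimes L^{-1}).
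\]
Neither term in the formula for $m$ changes when $L$ is replaced by $L^{-1}$. For the first term this follows from Riemann--Roch, since $L^p$ has degree zero. For the second it follows from \eqref{SelfDual}.

We may therefore replace $L$ by $L^{-1}$ if necessary, and assume that
\[
\rk\langle\HH^0(B\otimes L)\rangle\ge\rk\langle\HH^0(B\otimes L^{-1})\rangle .
\]
This says that $\lambda>\rho$. The theorem now follows from Proposition \ref{PropositionMultiplier}, because $h^0(\Omega\otimes L^{-2p})\ge g-1$.
\end{proof}

\subsection{Abelian covers}
Let $\pi:Y\to X$ be a Galois cover of curves, possibly ramified, with abelian group $G$ of order prime to $p$. For a character $\theta:G\to k^\times$, let $\cL_\theta\subset\pi_*\cO_Y$ and $\Omega_\theta\subset\pi_*\Omega_Y$ be the $\theta$-eigensheaves. Both are line bundles on $X$. Put $d_\theta=h^0(\Omega_\theta)$, and let $m_\theta$ be the rank of the Cartier operator of $Y$ on $\HH^0(\Omega_\theta)$.

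\begin{theorem}\label{TheoremCovers}
Let $\psi$ be a non-trivial character of $G$. Then for at least one $\theta\in\{\psi,\psi^{-1}\}$ we have
\[
d_\theta\le(p+1)m_\theta+\frac{p(p+1)}2 .
\]
If $\psi$ has order two, the inequality is strict.
\end{theorem}
\begin{proof}
Since $\pi$ is tame, $(\pi_*\Omega_Y)^G=\Omega_X$. By duality for $\pi$, multiplication identifies $\Omega_\theta$ with $\Omega_X\otimes\cL_{\theta^{-1}}^{-1}$.

Write $\theta=\xi^p$, where $\xi$ is again a character of $G$. The exact sequence $0\to\cO_Y\to F_*\cO_Y\to F_*\Omega_Y\to\Omega_Y\to0$ decomposes into exact sequences
\[
0\longrightarrow\cL_\xi\longrightarrow F_*\cL_\theta\xrightarrow{\ d\ }F_*\Omega_\theta\xrightarrow{\ \cC\ }\Omega_\xi\longrightarrow0 .
\]
Let $B_\theta$ be the image of $d$ in this sequence, and put $\rho_\theta=\rk\langle\HH^0(B_\theta)\rangle$. Choose $\theta\in\{\psi,\psi^{-1}\}$ with $\rho_\theta\le\rho_{\theta^{-1}}$.

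Apply Section \ref{SectionMultiplier} to $M=\cL_{\theta^{-1}}$ and $N=\cL_{\xi^{-1}}$. Then $\cG=F_*\Omega_\theta$. The identity $\cC(n^p\omega)=n\,\cC(\omega)$ shows that $c$ is the Cartier operator of $Y$. Also $\cA/N\cong B_{\theta^{-1}}$. So
\[
m=m_\theta,\qquad \rho=\rho_\theta,\qquad \lambda=1+\rho_{\theta^{-1}}>\rho,
\]
and Proposition \ref{PropositionMultiplier} applies.

It remains to compare $h^0(\Omega_X\otimes M^{-2})$ with $d_\theta$. Let $e=-\deg M$. We have $e\ge0$, because $M^{|G|}$ embeds in $\cO_X$. We also have $\HH^0(M)=0$, because $\theta$ is non-trivial. Riemann--Roch gives
\begin{equation}\label{DimEigenspace}
d_\theta=g(X)-1+e,\qquad h^0(\Omega_X\otimes M^{-2})\ge d_\theta+e .
\end{equation}
This proves the inequality, and shows that it is strict if $e>0$. Finally, suppose that $e=0$ and that $\psi$ has order two. Then $M^2\cong\cO_X$, so $h^0(\Omega_X\otimes M^{-2})=g(X)=d_\theta+1$, and the inequality is again strict.
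\end{proof}

By \eqref{DimEigenspace}, if $\cC$ vanishes on a pair of mutually inverse non-trivial eigenspaces, then $g(X)\le p(p+1)/2+1$. This bound depends neither on $G$ nor on the ramification.

\section{Ekedahl--Oort types of Jacobians and Prym varieties}
\subsection{Jacobians}
An Ekedahl--Oort stratum of the moduli space $\mathcal A_g$ is indexed by an elementary sequence \cite{Oort}. This is a function $\nu:\{0,\dots,g\}\to\{0,\dots,g\}$ with $\nu(0)=0$ and $\nu(i+1)-\nu(i)\in\{0,1\}$. In a final filtration of the Dieudonn\'e module of the $p$-torsion, Verschiebung maps the step of dimension $i$ onto the step of dimension $\nu(i)$.

For a Jacobian, the step of dimension $g$ is $\HH^0(X,\Omega)$, and Verschiebung acts on it as $\cC$ \cite[\S5]{Oda}. So $m_r=\nu^r(g)$, where $\nu^r$ is the $r$-fold composite. Theorem \ref{TheoremIterates} therefore has the following consequence.

\begin{corollary}\label{CorollaryEO}
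If the stratum of $\mathcal A_g$ indexed by $\nu$ contains the Jacobian of a smooth curve, then
\[
\nu^r(g)\ge\frac{g}{p^r}-\frac{p^r-1}{2}\qquad\text{for every } r\ge1 .
\]
In particular, the $a$-number of a curve of genus $g$ is at most $\frac{p-1}{p}\,g+\frac{p-1}{2}$.
\end{corollary}

\begin{example}\label{ExampleEO}
Let $g=2n$. Define $\nu(i)=1$ for $1\le i\le n$, and $\nu(n+j)=j$ for $1\le j\le n$. This stratum has $p$-rank one, so \eqref{Re2} does not apply to it. It has $\nu(g)=g/2$, so it satisfies the condition of Corollary \ref{CorollaryEO} for $r=1$ in every characteristic. However, $\nu^2(g)=1$. It therefore contains no Jacobian of a smooth curve once $g>p^2(p^2+1)/2$.
\end{example}

\subsection{Prym varieties}
\begin{corollary}\label{CorollaryPrym}
Let $p$ be odd, and let $P$ be the Prym variety of a double cover of curves $Y\to X$, ramified or not. Then
\[
\dim P\le(p+1)\big(\dim P-a(P)\big)+\frac{(p-1)(p+2)}2 .
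\]
In particular, if $P$ is superspecial, then $\dim P\le(p-1)(p+2)/2$.
\end{corollary}
\begin{proof}
Let $\psi$ be the non-trivial character of the covering group. Since $p$ is odd, $P[p]$ is the anti-invariant direct summand of $\operatorname{Jac}(Y)[p]$. Hence $\dim P=d_\psi$ and $a(P)=d_\psi-m_\psi$. Now apply Theorem \ref{TheoremCovers}, and note that $p(p+1)/2-1=(p-1)(p+2)/2$.
\end{proof}

\begin{example}\label{ExamplePrym}
Let $p$ be odd, and let $Y$ be the Fermat curve $x^{p+1}+y^{p+1}+z^{p+1}=0$. It is isomorphic to the Hermitian curve of genus $p(p-1)/2$, so its Cartier operator is zero. The involution $x\mapsto-x$ has $p+1$ fixed points, and by the Hurwitz formula the quotient has genus $(p-1)^2/4$. The Prym variety is thus superspecial of dimension $(p^2-1)/4$. So the bound of Corollary \ref{CorollaryPrym} for superspecial Prym varieties is asymptotically within a factor of two of the truth.
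\end{example}

\end{document}
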